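\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hadamardtheorem}{Hadamard theorem}

\numberwithin{equation}{section}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the weak Hurwitz stability of extended Tur\'an
expressions for Stirling--Whitney--Riordan and Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Shi's theorem on the weak Hurwitz
stability of extended Tur\'an expressions, which contains the Bell and
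Laguerre conjectures of Chasse, Grabarek, and Visontai. In the
Stirling--Whitney--Riordan and Eulerian cases, we obtain the expression by
iterating two first-order differential operators that preserve a zero-free
half-plane. In the Laguerre case, we locate the zeros of the generating
function directly. Both arguments rest on the sign of the real part of a
logarithmic derivative. They need no approximation and no separate treatment
of degenerate parameters.
\end{abstract}

\begin{keyword}
Tur\'an expression \sep weak Hurwitz stability \sep logarithmic derivative
\sep Bell polynomial \sep Laguerre polynomial
\MSC[2020] 30C15 \sep 33C45 \sep 05A15
\end{keyword}

\end{frontmatter}

\section{Introduction}

The \emph{extended Tur\'an expressions} \cite{CGV} of a sequence of
polynomials $\mathcal P=(P_j(x))_{j\geq0}$ are
\begin{align}\label{eq:turan}
 \mathscr T_{m,n}(\mathcal P;x)
 =\frac{(-1)^n}{(2n)!}\sum_{j=0}^{2n}(-1)^j\binom{2n}{j}
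 P_{m+j}(x)P_{m+2n-j}(x),
 \qquad m\geq0,\ n\geq1.
\end{align}
The classical expression $P_{m+1}^2-P_mP_{m+2}$ is the case $n=1$.
We call a polynomial \emph{weakly Hurwitz stable} when it vanishes nowhere in
the open right half-plane.

Patrick \cite{Patrick} determined the sign of \eqref{eq:turan} on real
intervals for several classical orthogonal polynomials.
Dilcher and Stolarsky \cite{DS} studied the complex zeros when the sequence
consists of the derivatives of one polynomial.
Chasse, Grabarek, and Visontai \cite{CGV} used logarithmic derivatives to
prove weak Hurwitz stability for the Bell polynomials when $n=1$. They
conjectured it for all $n$ for the Bell, reflected Laguerre, and Bessel
polynomials.
Zhu \cite{Zhu} and Ding and Zhu \cite{DZ} treated $n=1$ for the
Stirling--Whitney--Riordan polynomials and other combinatorial families, and
Gao and Liu \cite{GL} considered a different generalization of that case.
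Shi \cite{Shi} proved the first two conjectures, and Newton and Zeng
\cite{NZ} proved the third.

Shi's theorem concerns the sequence with $P_0(x)=1$ and
\begin{align}\label{eq:rec}
 (1+\sigma j)P_{j+1}(x)
 &=\bigl(a_2+\rho j+(b_1+b_2+\tau a_1j)y+\tau b_1jy^2\bigr)P_j(x)\notag\\
 &\quad+\bigl(a_1y+(b_1-\tau a_1)y^2-\tau b_1y^3\bigr)D_xP_j(x),
\end{align}
where $y=x+\lambda$ and $D_x$ is differentiation in $x$.
We give a simpler proof of it in its full generality.

\begin{theorem}[{\cite[Theorem~1.1]{Shi}}]\label{thm:main}
Let the nonnegative numbers $a_1,a_2,b_1,b_2,\lambda,\tau,\sigma,\rho$ satisfy
\begin{align}\label{eq:parameters}
 a_1(b_1+b_2)\geq a_2b_1,\qquad b_1+b_2+\tau a_2>0,\qquad a_1+b_1>0,
\end{align}
together with either
\begin{enumerate}
 \item[\rm(i)] $\sigma=\rho=0$, or
 \item[\rm(ii)] $\sigma>0$, $b_1=\tau=0$, $\rho=a_1>0$, and
 $a_2/a_1-1/\sigma\in\mathbb Z_{\geq0}$.
\end{enumerate}
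Then the sequence \eqref{eq:rec} satisfies
$\mathscr T_{m,n}(\mathcal P;x)\neq0$ whenever $\Rea x>-\lambda$, $m\geq0$,
and $n\geq1$. Hence each $\mathscr T_{m,n}(\mathcal P;x)$ is a nonzero, weakly
Hurwitz stable polynomial.
\end{theorem}

The Bell polynomials arise from $a_1=b_2=1$, and the reflected Laguerre
polynomials $L_j(-x)$ from $a_1=a_2=b_2=\sigma=\rho=1$, the remaining
parameters being zero in each case. These are Conjectures~4.3 and~4.4 of
\cite{CGV}. Other special cases, including several kinds of Eulerian
polynomials, are collected in \cite[Table~1]{Shi}.

The only earlier proof that we know is Shi's. For part~(i), it computes a
generating function in closed form and locates the zeros of two auxiliary
polynomial families, using a theorem of Bates and Yoshida \cite{BY}. The cases
$\tau y=1$, $a_1=0$, and $b_1=\tau=0$ then need their own arguments, and the
last of these, which contains the Bell polynomials, is reached by a limit.
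Like Shi, we first pass to a recurrence whose coefficients do not depend on
$j$. The new point is to choose its variable $u$, depending on $x$, so that the
coefficient of $D_u$ is palindromic. The substitution $s=u+1/u$ then reduces
all cases to one induction on polynomials.

For part~(ii), we keep Shi's idea of confining zeros to a narrow sector and
squaring them \cite[Lemmas~3.2 and~3.3]{Shi}. We apply it to the generating
function itself. This removes the approximating polynomials, their
convergence, the computation of a leading coefficient, and the appeal to
Hurwitz's theorem.

We quote only basic facts on entire functions \cite[Chapter~2]{Boas}. The order
of $\sum g_kw^k$ is $\limsup_k k\log k/\log(1/|g_k|)$; sums, products, and
derivatives of functions of order less than $1$ have order less than $1$; and
such functions factor as follows.

\begin{hadamardtheorem}
An entire function $g\not\equiv0$ of order less than $1$ has the form
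$g(w)=Cw^{\nu}\prod_k(1-w/w_k)$, where $\sum_k1/|w_k|<\infty$. In particular,
$g$ has infinitely many zeros unless it is a polynomial.
\end{hadamardtheorem}

Section~\ref{sec:i} proves part~(i), using polynomials only, and
Section~\ref{sec:ii} proves part~(ii). In both we translate $x$ so that
$\lambda=0$. We also use that multiplying each $P_j(x)$ by $C\kappa^j$
multiplies \eqref{eq:turan} by $C^2\kappa^{2m+2n}$.

\section{Proof of Theorem~\ref{thm:main}~(i)}\label{sec:i}

\subsection{Half-plane lemmas}

We begin with the observation behind the classical proof of the Gauss--Lucas
theorem \cite[\S6]{Marden}. In this section it is applied only to polynomials.

\begin{lemma}\label{lem:log}
Let $H$ be a half-plane $\Rea w>\xi$ or $\Rea w\geq\xi$. If $g$ is an entire
function of order less than $1$ with no zeros in $H$, then $\Rea(g'/g)\geq0$ on
$H$. The inequality is strict unless $g$ is constant.
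\end{lemma}

\begin{proof}
Factoring $g$ gives $g'(w)/g(w)=\sum_k1/(w-w_k)$, summed over all zeros with
multiplicity. Every term has positive real part for $w\in H$, and the sum is
empty only if $g$ is constant.
\end{proof}

The next lemma supplies the inductive step.

\begin{lemma}\label{lem:operators}
Let $c>0$, and let $\ell(s)$ be a polynomial with $\Rea\ell>0$ on
$H=\{s:\Rea s\geq2\}$. Put
\begin{align}\label{eq:operators}
 \Lambda_1g=\ell g'+cg,\qquad
 \Lambda_2g=(s^2-4)\Lambda_1g+s\ell g.
\end{align}
If a polynomial $g(s)$ has no zeros in $H$, then neither has $\Lambda_1g$ nor
$\Lambda_2g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:log}, the functions
\begin{align*}
 \frac{\Lambda_1g}{\ell g}=\frac{g'}{g}+\frac{c}{\ell},
 \qquad
 \frac{\Lambda_2g}{(s^2-4)\ell g}
 =\frac{g'}{g}+\frac{c}{\ell}+\frac{1}{2(s-2)}+\frac{1}{2(s+2)}
\end{align*}
have positive real part on $H$ and on $H\setminus\{2\}$, respectively.
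At the remaining point, $(\Lambda_2g)(2)=2\ell(2)g(2)\neq0$.
\end{proof}

\subsection{A palindromic recurrence}

\begin{proposition}\label{prop:R}
Let $b,p,q\geq0$ with $c:=p+qb>0$, and let $\Rea z>0$. Define
$\mathcal R=(R_j(u))_{j\geq0}$ by $R_0=1$ and $R_{j+1}=\mathcal DR_j$, where
\begin{align}\label{eq:D}
 \mathcal D=V(u)D_u+p(u+b/z)+q(bu+z),\qquad V(u)=(u+b/z)(bu+z).
\end{align}
Then $\mathscr T_{m,n}(\mathcal R;1)\neq0$ for all $m\geq0$ and $n\geq1$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A zero-free polynomial $g(s)$.}
No $R_j$ vanishes in $\Rea u>0$. Indeed, this holds for $R_0$. If it holds for
$R_j$, then Lemma~\ref{lem:log} and $p+q>0$ show that
\begin{align*}
 \frac{R_{j+1}}{VR_j}=\frac{R_j'}{R_j}+\frac{p}{bu+z}+\frac{q}{u+b/z}
\end{align*}
has positive real part in $\Rea u>0$, so it holds for $R_{j+1}$.

Put $s=u+1/u$. The Laurent polynomial $R_m(u)R_m(1/u)$ is invariant under
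$u\mapsto1/u$, so it equals $g(s)$ for some polynomial $g$. The real parts of
$s$, $u$, and $1/u$ have the same sign. Hence $g$ has no zeros in $\Rea s>0$.

\smallskip\noindent\textbf{Step 2: An operator formula for
$\mathscr T_{m,n}(\mathcal R;1)$.}
We have
\begin{align}\label{eq:palindrome}
 V(u)=u\,\ell(s),\qquad\text{where}\quad\ell(s)=bs+z+b^2/z.
\end{align}
Thus $u^{-2}V(u)=V(1/u)$. Moreover, $\mathcal D-V(u)D_u$ is multiplication by
$cu$ plus a constant. Therefore the operator $\Delta=V(u)D_u+c(u-1/u)$
satisfies
\begin{align*}
 \Delta\bigl(R_i(u)R_j(1/u)\bigr)
 =R_{i+1}(u)R_j(1/u)-R_i(u)R_{j+1}(1/u).
\end{align*}
Iterating, we obtain
\begin{align}\label{eq:binomial}
 \Delta^{2n}g(s)
 =\sum_{j=0}^{2n}(-1)^j\binom{2n}{j}R_{m+2n-j}(u)R_{m+j}(1/u).
\end{align}
At $u=1$, the right-hand side is
$(-1)^n(2n)!\,\mathscr T_{m,n}(\mathcal R;1)$.

Put $\delta=u-1/u$. Then $uD_us=\delta$, $uD_u\delta=s$, and $\delta^2=s^2-4$.
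By \eqref{eq:palindrome}, $\Delta=\ell(s)\,uD_u+c\delta$. So, in the notation
\eqref{eq:operators}, every polynomial $f(s)$ satisfies
\begin{align*}
 \Delta f=\delta\,\Lambda_1f,\qquad \Delta(\delta f)=\Lambda_2f.
\end{align*}
Hence $\Delta^{2n}g=(\Lambda_2\Lambda_1)^ng$. Since $u=1$ gives $s=2$,
\eqref{eq:binomial} yields
\begin{align}\label{eq:key}
 (-1)^n(2n)!\,\mathscr T_{m,n}(\mathcal R;1)
 =\bigl((\Lambda_2\Lambda_1)^ng\bigr)(2).
\end{align}
Finally, $\Rea\ell(s)\geq\Rea z>0$ for $\Rea s\geq2$. By Step~1 and
Lemma~\ref{lem:operators}, the right-hand side of \eqref{eq:key} is not zero.
\end{proof}

\subsection{Homogenization and proof of Theorem~\ref{thm:main}~(i)}

It remains to bring \eqref{eq:rec} to the form \eqref{eq:D}. We do this with a
derivation in two variables, as in the grammatical description of the Eulerian
polynomials due to Dumont \cite{Dumont}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(i)}]
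Let $q=a_2/a_1$ if $a_1>0$. If $a_1=0$, then \eqref{eq:parameters} forces
$a_2=0$, and we let $q=0$. Put $p=b_1+b_2-qb_1$ and $b=b_1+\tau a_1$.
By \eqref{eq:parameters}, we have $b,p,q\geq0$ and
$p+qb=b_1+b_2+\tau a_2>0$. With $\lambda=\sigma=\rho=0$, the recurrence
\eqref{eq:rec} reads
\begin{align}\label{eq:rec-i}
 P_{j+1}=\bigl(px+q(a_1+b_1x)\bigr)P_j
 +x(a_1+b_1x)\bigl(\tau jP_j+(1-\tau x)P_j'\bigr).
\end{align}

Define homogeneous polynomials $\Phi_j(X,Y)$ of degree $j$ by $\Phi_0=1$ and
\begin{align}\label{eq:Phi}
 \Phi_{j+1}=(pX+qY)\Phi_j+XY(\partial_X+b\,\partial_Y)\Phi_j.
\end{align}
We claim that $P_j(x)=\Phi_j(x,a_1+b_1x)$. This is clear for $j=0$. If it holds
for $j$, then Euler's identity and the chain rule give, at
$(X,Y)=(x,a_1+b_1x)$,
\begin{align*}
 \tau jP_j+(1-\tau x)P_j'
 &=\tau\bigl(x\partial_X+(a_1+b_1x)\partial_Y\bigr)\Phi_j
 +(1-\tau x)(\partial_X+b_1\partial_Y)\Phi_j\\
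 &=(\partial_X+b\,\partial_Y)\Phi_j.
\end{align*}
Comparing \eqref{eq:rec-i} with \eqref{eq:Phi} proves the claim for $j+1$.

Now fix $x$ with $\Rea x>0$, and put $z=b_1+a_1/x$. Then $\Rea z>0$, because
$a_1+b_1>0$. By \eqref{eq:Phi}, the polynomials $\Phi_j(u+b/z,\,bu+z)$ are the
$R_j(u)$ of Proposition~\ref{prop:R}. By homogeneity,
\begin{align*}
 P_j(x)=x^j\Phi_j(1,z)=\Bigl(\frac{xz}{z+b}\Bigr)^jR_j(1).
\end{align*}
Thus $\mathscr T_{m,n}(\mathcal P;x)$ is a nonzero multiple of
$\mathscr T_{m,n}(\mathcal R;1)$, which is not zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}~(ii)}\label{sec:ii}

In this case $b_2>0$ by \eqref{eq:parameters}. Put $\beta=1/\sigma$,
$a=a_2/a_1$, and $v=b_2x/a_1$, so that $a=\beta+N$ with
$N\in\mathbb Z_{\geq0}$. With $\lambda=0$, the recurrence \eqref{eq:rec}
becomes
\begin{align*}
 (\beta+j)P_{j+1}=\frac{a_1}{\sigma}\,(a+j+v+vD_v)P_j.
\end{align*}
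Let $(a)_k$ be the rising factorial, and set
\begin{align*}
 J_j(v)=\sum_{k=0}^j\binom jk\frac{v^k}{(a)_k},\qquad
 \varphi(w)=\sum_{k\geq0}\frac{w^k}{k!\,(a)_k}.
\end{align*}
The $J_j$ are normalized Laguerre polynomials in $-v$. Comparing coefficients
gives the standard identities (see \cite[Section~5.1]{Szego})
\begin{align}\label{eq:laguerre}
 (a+j)J_{j+1}=(a+j+v+vD_v)J_j,\qquad
 \sum_{j\geq0}J_j(v)\frac{t^j}{j!}=e^t\varphi(vt).
\end{align}
The first shows that $P_j(x)=(a_1/\sigma)^jJ_j(v)\,(a)_j/(\beta)_j$. Since
$(a)_j/(\beta)_j=(\beta+j)_N/(\beta)_N$, it suffices to prove that
\begin{align}\label{eq:goal}
 \mathscr T_{m,n}(\mathcal Q;v)\neq0\quad\text{for }\Rea v>0,
 \qquad\text{where}\quad Q_j(v)=(\beta+j)_NJ_j(v).
\end{align}

Let $\mathscr C$ be the class of transcendental entire functions of order less
than $1$ with no zeros in $\Rea t\geq0$. The first lemma is a form of Lommel's
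theorem on the zeros of Bessel functions \cite[\S15.25]{Watson}, and we recall
the classical argument.

\begin{lemma}\label{lem:bessel}
If $\Rea\zeta>0$, then $\varphi(\zeta t)\in\mathscr C$.
\end{lemma}

\begin{proof}
The coefficients show that $\varphi$ has order $1/2$ and that
$w\varphi''+a\varphi'=\varphi$. Suppose that $\varphi(w)=0$. The function
$f(r)=\varphi(wr)$ satisfies $(r^af')'=wr^{a-1}f$, $f(0)=1$, and $f(1)=0$.
Multiplying by $\bar f$ and integrating by parts, with $a>0$, we get
\begin{align*}
 w\int_0^1r^{a-1}|f|^2\,\mathrm dr=-\int_0^1r^a|f'|^2\,\mathrm dr<0.
\end{align*}
So every zero $w$ of $\varphi$ is negative, and $\Rea(w/\zeta)<0$.
\end{proof}

\begin{lemma}\label{lem:class}
If $h\in\mathscr C$, $\Rea\omega\geq0$, and $\gamma>0$, then $\mathscr C$
contains
\begin{align*}
 e^{-\omega t}D_t(e^{\omega t}h)=h'+\omega h
 \quad\text{and}\quad
 e^{-\omega t}(tD_t+\gamma)(e^{\omega t}h)=th'+(\omega t+\gamma)h.
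\end{align*}
\end{lemma}

\begin{proof}
Both functions have order less than $1$. Dividing them by $h$ and $th$,
respectively, gives $h'/h+\omega$ and $h'/h+\omega+\gamma/t$. By
Lemma~\ref{lem:log}, these have positive real part for $\Rea t\geq0$, where we
exclude $t=0$ for the second. At $t=0$, the second function equals
$\gamma h(0)\neq0$. So neither function vanishes in $\Rea t\geq0$.

If one of them were a polynomial, the Taylor coefficients of $h$ would satisfy
$(k+\gamma)h_k=-\omega h_{k-1}$ for all large $k$, with $\gamma$ replaced by
$0$ for the first function. Then $h$ would be a polynomial or have order $1$,
contrary to $h\in\mathscr C$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}~(ii)}]
Fix $m\geq0$ and $v$ with $\Rea v>0$. By \eqref{eq:laguerre},
\begin{align*}
 F(t):=\sum_{j\geq0}Q_{m+j}(v)\frac{t^j}{j!}
 =D_t^m\prod_{r=0}^{N-1}(tD_t+\beta+r)\bigl[e^t\varphi(vt)\bigr].
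\end{align*}

\noindent\textbf{Step 1: Every zero $t_0$ of $F$ satisfies $\Rea(vt_0^2)>0$.}
Suppose that $\Rea\omega>0$ and $\Rea(\omega v)>0$. Then
\begin{align*}
 F(\omega t)=\omega^{-m}D_t^m\prod_{r=0}^{N-1}(tD_t+\beta+r)
 \bigl[e^{\omega t}\varphi(\omega vt)\bigr],
\end{align*}
so $e^{-\omega t}F(\omega t)\in\mathscr C$ by Lemmas~\ref{lem:bessel}
and~\ref{lem:class}. In particular, $\Rea(t_0/\omega)<0$. The principal square
root satisfies $|\arg\sqrt v|<\pi/4$, so we may take both values
$\omega=(1\pm\mathrm i)/\sqrt v$. For $w=\sqrt v\,t_0$, this gives
$\Rea w\pm\Ima w<0$. Multiplying the two inequalities, we find $\Rea(w^2)>0$.

\smallskip\noindent\textbf{Step 2: $\mathscr T_{m,n}(\mathcal Q;v)\neq0$.}
Taking $\omega=1$ in Step~1 shows that $h(t)=e^{-t}F(t)$ lies in $\mathscr C$.
Define an entire function $G$ by
\begin{align*}
 G(-vt^2)=F(t)F(-t)=h(t)h(-t).
\end{align*}
Like $h$, it has order less than $1$ and infinitely many zeros. These zeros are
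the numbers $-vt_0^2$ with $F(t_0)=0$, which have negative real part by Step~1.
Hence $G\in\mathscr C$. Lemma~\ref{lem:class} with $\omega=0$ now gives
$G^{(n)}\in\mathscr C$ for every $n$. By \eqref{eq:turan}, the coefficient of
$t^{2n}$ in $F(t)F(-t)$ is $(-1)^n\mathscr T_{m,n}(\mathcal Q;v)$, as observed
in \cite[Section~4]{CGV}. Therefore
\begin{align*}
 \mathscr T_{m,n}(\mathcal Q;v)=\frac{v^n}{n!}\,G^{(n)}(0)\neq0,
\end{align*}
which is \eqref{eq:goal}.
\end{proof}

\section*{Declaration of Generative AI}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
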